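\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\vect}{vec}
\newcommand{\SDPOPT}{\mathrm{OPT}_{\mathrm{SDP}}}
\newcommand{\TSPOPT}{\mathrm{OPT}_{\mathrm{TSP}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\title{Rotating Bases and the Integrality Gaps of Semidefinite Relaxations of the Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson \cite{GW22} proved that the semidefinite programming relaxation of the traveling salesman problem (TSP) due to de Klerk and Sotirov \cite{KS12} has an unbounded integrality gap. We give a one-page proof of this theorem on the same simplicial instances. The entries of our feasible solution are squared inner products between the vectors of a slowly rotating orthonormal basis. Orthonormality yields every constraint, and the slow rotation makes the cost small. The solution's spectrum is never computed, and no trigonometric identity is needed. The construction also recovers the non-monotonicity of this relaxation and the unbounded gaps of the other relaxations that they treat.
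\end{abstract}

\section{Introduction}

In this paper, we give a short proof that a well-known semidefinite program (SDP) for the traveling salesman problem (TSP) can underestimate the cost of an optimal tour by an arbitrarily large factor. A TSP instance specifies a finite set of cities and a distance $d_{ab}\geq 0$ between any two cities $a$ and $b$, and asks for a cheapest Hamiltonian cycle. All of our instances are symmetric and satisfy the triangle inequality. The \emph{integrality gap} of a relaxation is the supremum, over such instances, of the cost of an optimal tour divided by the optimal value of the relaxation.

The benchmark for TSP relaxations is the subtour elimination linear program. Wolsey \cite{Wol80} and Shmoys and Williamson \cite{SW90} bound its integrality gap by $\frac32$, and Karlin, Klein, and Oveis Gharan \cite{KKO22} improve this bound slightly. Sotirov \cite{Sot12} surveys the semidefinite alternatives. Cvetkovi\'c, \v{C}angalovi\'c, and Kova\v{c}evi\'c-Vuj\v{c}i\'c \cite{CCK99} derive an SDP from algebraic connectivity, and de Klerk, Pasechnik, and Sotirov \cite{KPS08} derive one from association schemes. Anstreicher \cite{Ans00}, Zhao, Karisch, Rendl, and Wolkowicz \cite{ZKRW98}, and Povh and Rendl \cite{PR09} relax the quadratic assignment problem, which contains the TSP. De Klerk and Sotirov \cite{KS12} strengthen the last of these relaxations by first fixing the position of one city in the tour.

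Gutekunst and Williamson \cite{GW18} show that the SDPs of \cite{CCK99} and \cite{KPS08} have unbounded integrality gaps. In later work \cite{GW22}, they introduce \emph{simplicial instances} and prove the same for the SDP of de Klerk and Sotirov. This is the main theorem of \cite{GW22}, and theirs is the only earlier proof we know. They write down a block matrix whose circulant blocks have weighted cosine sums as entries. A series of trigonometric identities shows that it is nonnegative and correctly normalized. They then compute all of its eigenvalues and bound them by a case analysis involving parities.

The main result of this paper is a proof that avoids these computations. We keep their instances, and we bound the term for the fixed city as they do, but we obtain the feasible solution differently. For two groups of cities, the idea is to picture the groups as two perpendicular lines in the plane. A tour that moves from one group to the other exchanges the lines in a single step and pays $1$. The SDP may instead turn the pair of lines through an angle $\varphi$ and pay $\sin^2\varphi$. Thus $m$ small turns accomplish the exchange for at most $\pi^2/(4m)$ in total. For $g$ groups, the small turn is an $m$th root of the cyclic shift on $\C^g$.

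Two ingredients are borrowed from quantum theory. First, an array of vectors whose rows and columns are orthonormal bases is a \emph{quantum Latin square} (Musto and Vicary \cite{MV16}). We use a direct sum of such squares, which gives a \emph{quantum permutation matrix} (Wang \cite{Wang98}). That quantum permutation matrices yield doubly nonnegative solutions to assignment constraints is known from work on graph isomorphism; see Atserias et al.\ \cite{AMR19} and Man\v{c}inska, Roberson, and Varvitsiotis \cite{MRV20}. Second, the quadratic saving from many small turns is the mechanism of the quantum Zeno effect (Misra and Sudarshan \cite{MS77}). Our contribution is to combine these into a cheap fractional tour. The proof uses no result from these papers or from \cite{GW18,GW22}.

In Section \ref{sec:sdp}, we state the relaxations and write them out entry by entry. In Section \ref{sec:gap}, we prove the main theorem and then derive several corollaries. In Section \ref{sec:conc}, we compare our solution with that of \cite{GW22}.

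\section{SDP Relaxations of the TSP}\label{sec:sdp}

\subsection{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\Z_k$ for the integers modulo $k$. The symbols $I$, $J$, and $E_{jj}$ stand for the identity matrix, the all-ones matrix, and the matrix whose only nonzero entry is a $1$ in position $(j,j)$. The adjacency matrix of the $n$-cycle is $C_n$, and $D=(d_{ab})$ is the distance matrix. The submatrix of $M$ with rows $\alpha$ and columns $\beta$ is $M[\alpha,\beta]$, and $M[\alpha]=M[\alpha,\alpha]$. The operator $\vect$ stacks the columns of a matrix, and $\otimes$ is the Kronecker product. We write $Y\geq0$ for entrywise nonnegativity and $Y\succeq0$ for positive semidefiniteness. The standard basis of $\C^g$ is $(e_u)_{u\in\Z_g}$, the conjugate transpose of $x$ is $x^*$, and $\|\cdot\|_F$ is the Frobenius norm.

A \emph{simplicial instance} \cite{GW22} has its cities partitioned into $g\geq2$ nonempty groups, with distance $0$ inside a group and distance $1$ between groups. Its optimal tour has cost $\TSPOPT=g$: a tour must leave every group at least once, and visiting the groups one after another costs exactly $g$.

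\subsection{SDP Relaxations}

The two relaxations we study place $n$ cities into $n$ positions, and they have the same feasible region. Let $\F_n$ be the set of real symmetric $n^2\times n^2$ matrices $Y$ such that
\begin{gather*}
\tr((I\otimes E_{jj})Y)=\tr((E_{jj}\otimes I)Y)=1\quad (j\in[n]),\\
\tr\big((I\otimes(J-I)+(J-I)\otimes I)Y\big)=0,\qquad \tr(JY)=n^2,\qquad Y\geq0,\qquad Y\succeq0.
\end{gather*}
For an instance on $n$ cities, the SDP of Povh and Rendl \cite{PR09} is
\begin{equation}\label{eq:PR}
\min_{Y\in\F_n}\ \tfrac12\tr\big((D\otimes C_n)Y\big).
\end{equation}
For an instance on $n+1$ cities, de Klerk and Sotirov \cite{KS12} fix a city $s$ at a position $r$. With $\alpha=[n+1]\setminus\{r\}$, $\beta=[n+1]\setminus\{s\}$, and $\bar c=\vect(C_{n+1}[\alpha,\{r\}]\,D[\{s\},\beta])$, their SDP is
\begin{equation}\label{eq:KS}
\min_{Y\in\F_n}\ \tr\Big(\big(D[\beta]\otimes\tfrac12C_{n+1}[\alpha]+\Diag(\bar c)\big)Y\Big).
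\end{equation}
We denote the optimal value of SDP \eqref{eq:KS} by $\SDPOPT$.

The rows and columns of $Y$ are indexed by pairs consisting of a city and a position, and we write its entries as $Y(a,p;b,q)$. In this notation, a real symmetric $Y$ lies in $\F_n$ exactly when:
\begin{itemize}
\item[(C1)] $\sum_aY(a,p;a,p)=1$ for every $p$, and $\sum_pY(a,p;a,p)=1$ for every $a$;
\item[(C2)] $Y(a,p;b,q)=0$ whenever exactly one of $a=b$ and $p=q$ holds;
\item[(C3)] the entries of $Y$ sum to $n^2$;
\item[(C4)] $Y\geq0$ and $Y\succeq0$.
\end{itemize}
Reading positions modulo $n$, define the cost of step $p$ by
\[
\sigma_p(Y)=\sum_{a,b}d_{ab}\,Y(a,p;b,p+1).
\]
Since $D$ and $Y$ are symmetric, the objective of SDP \eqref{eq:PR} is $\sum_{p=1}^n\sigma_p(Y)$. In SDP \eqref{eq:KS}, number the positions in $\alpha$ as $1,\dots,n$ around the cycle, starting just after $r$. They form a path whose ends are the neighbors of $r$, so the objective is
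\begin{equation}\label{eq:obj}
\sum_{p=1}^{n-1}\sigma_p(Y)+\sum_{a\in\beta}d_{sa}\big(Y(a,1;a,1)+Y(a,n;a,n)\big).
\end{equation}

\section{The Unbounded Integrality Gap}\label{sec:gap}

The first assertion below is Theorem 4.1 of \cite{GW22}. The second is the explicit bound from which we derive it.

\begin{thm}\label{thm:main}
For every $z\in\N$, the integrality gap of SDP \eqref{eq:KS} is at least $z$. More precisely, let $g,m\geq2$, and consider the simplicial instance with one group of size $m+1$ and $g-1$ groups of size $m$. If $s$ lies in the large group, then for every $r$,
\[
\TSPOPT=g\qquad\text{and}\qquad\SDPOPT\leq2+\frac{\pi^2g}{m}.
\]
\end{thm}

Removing $s$ leaves $n=gm$ cities in $g$ groups of size $m$. We label them by pairs $(u,t)\in\Z_g\times\Z_m$, where $u$ is the group. We first construct a matrix $Y\in\F_n$ and then bound its cost.

\subsection{A Feasible Solution}

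\begin{lm}\label{lm:root}
There is a unitary $g\times g$ matrix $U$ such that $U^me_u=e_{u+1}$ for all $u\in\Z_g$ and $\|U-I\|_F^2\leq g\pi^2/m^2$.
\end{lm}

\begin{proof}
The shift $e_u\mapsto e_{u+1}$ is unitary, so it equals $W\Diag(e^{\ii\theta_1},\dots,e^{\ii\theta_g})W^*$ with $W$ unitary and each $\theta_k\in(-\pi,\pi]$. Let $U=W\Diag(e^{\ii\theta_1/m},\dots,e^{\ii\theta_g/m})W^*$. Then $U^m$ is the shift, and
\[
\|U-I\|_F^2=\sum_{k=1}^g|e^{\ii\theta_k/m}-1|^2\leq\sum_{k=1}^g\frac{\theta_k^2}{m^2}\leq\frac{g\pi^2}{m^2}.\qedhere
\]
\end{proof}

For a city $a=(u,t)$ and a position $p$, let
\[
x_{a,p}=\begin{cases}U^pe_u,&\text{if }p\equiv t\pmod m,\\ 0,&\text{otherwise.}\end{cases}
\]
Since $U^n=I$, this vector depends on $p$ only modulo $n$. Our solution is
\begin{equation}\label{eq:Y}
Y(a,p;b,q)=\frac1g\,\big|x_{a,p}^*x_{b,q}\big|^2.
\end{equation}
We view the vectors $x_{a,p}$ as an $n\times n$ array, with a row for each city and a column for each position.

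\begin{cm}\label{cm:bases}
Each row and each column of the array has exactly $g$ nonzero entries, and these form an orthonormal basis of $\C^g$.
\end{cm}

\begin{proof}
The nonzero entries of column $p$ are $U^pe_u$ for $u\in\Z_g$. Those of row $(u,t)$ are $U^{t+jm}e_u=U^te_{u+j}$ for $j\in\Z_g$, where we take $0\leq t<m$. In both cases we get the image of the standard basis under a unitary matrix.
\end{proof}

\begin{prop}\label{prop:feas}
The matrix $Y$ in \eqref{eq:Y} lies in $\F_n$.
\end{prop}

\begin{proof}
Clearly $Y$ is real, symmetric, and nonnegative. It is the Gram matrix of the Hermitian matrices $g^{-1/2}x_{a,p}x_{a,p}^*$ under the trace inner product, because $\tr(xx^*yy^*)=|x^*y|^2$. This gives (C4).

The remaining constraints come from Claim \ref{cm:bases}. A diagonal entry $Y(a,p;a,p)$ is $1/g$ if $x_{a,p}\neq0$ and is $0$ otherwise, which gives (C1). Different entries in one row or one column of the array are orthogonal, which gives (C2). Finally, expanding $x_{a,p}$ in the basis in row $b$ shows that
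\begin{equation}\label{eq:parseval}
\sum_qY(a,p;b,q)=\frac1g\|x_{a,p}\|^2=Y(a,p;a,p).
\end{equation}
By (C1), the sum of \eqref{eq:parseval} over $p$ is $1$. Summing over the $n^2$ pairs $a,b$ then gives (C3).
\end{proof}

\subsection{The Cost of the Solution}

\begin{prop}\label{prop:step}
For every position $p$, we have $\sigma_p(Y)\leq\pi^2/m^2$.
\end{prop}

\begin{proof}
Only the cities $a=(u,\,p\bmod m)$ and $b=(v,\,(p+1)\bmod m)$ with $u\neq v$ can contribute to $\sigma_p(Y)$. For these, $d_{ab}=1$ and $x_{a,p}^*x_{b,p+1}=(U^pe_u)^*U^{p+1}e_v=U_{uv}$. By Lemma \ref{lm:root},
\[
\sigma_p(Y)=\frac1g\sum_{u\neq v}|U_{uv}|^2\leq\frac1g\|U-I\|_F^2\leq\frac{\pi^2}{m^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
The instance is simplicial, so $\TSPOPT=g$. By Proposition \ref{prop:feas}, $Y$ is feasible for SDP \eqref{eq:KS}. By Proposition \ref{prop:step}, the first sum in \eqref{eq:obj} is at most $n\pi^2/m^2=\pi^2g/m$. The second sum is at most $2$, by (C1) and $d_{sa}\leq1$. Hence $\SDPOPT\leq2+\pi^2g/m$.

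Given $z$, take $g=3z$ and $m=10g$. Then $\TSPOPT=3z$ and $\SDPOPT<3$.
\end{proof}

\subsection{Corollaries}

The proof of the main theorem is now complete, and we turn to what else the same matrix gives. First, a better choice of the fixed city does not rescue the relaxation.

\begin{cor}
On the instance of Theorem \ref{thm:main}, $\SDPOPT\leq4+\pi^2g/m$ for every choice of $r$ and $s$.
\end{cor}

\begin{proof}
Suppose that $s$ is not in the large group. Pick a city $c$ of the large group, and label the cities other than $s$ as though $c$ belonged to the group of $s$. The labels give the correct distances except on pairs containing $c$. Those pairs contribute at most
\[
\sum_p\sum_b\big(Y(c,p;b,p+1)+Y(b,p;c,p+1)\big)
\]
to the first sum in \eqref{eq:obj}. Expanding in the basis in column $q$ gives $\sum_bY(c,p;b,q)=Y(c,p;c,p)$, as in \eqref{eq:parseval}. So this contribution is at most $2$ by (C1), and the other terms are bounded as before.
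\end{proof}

The next two corollaries recover the further results of \cite{GW22}. A relaxation is \emph{non-monotonic} if adding cities to an instance can lower its optimal value.

\begin{cor}
SDP \eqref{eq:KS} is non-monotonic. For every $g\geq3$, adding cities can lower its value from $g$ to less than $3$.
\end{cor}

\begin{proof}
Start with $g$ groups of one city each, and let $Z\in\F_{g-1}$ be arbitrary. The matrix with entries $M_{pq}=\sum_{a,b}Z(a,p;b,q)$ is positive semidefinite, and it has unit diagonal by (C1) and (C2). Its entries are therefore at most $1$, and (C3) forces them all to equal $1$. By (C2), $\sigma_p(Z)=M_{p,p+1}=1$, so the objective \eqref{eq:obj} equals $(g-2)+2=g$. Now enlarge the groups to obtain the instance of Theorem \ref{thm:main} with $m=10g$.
\end{proof}

For the TSP, the SDP of Anstreicher \cite{Ans00}, in the form given in \cite{GW22}, minimizes the objective of SDP \eqref{eq:PR} over symmetric $Y\geq0$ subject to
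\begin{equation}\label{eq:Ans}
\begin{gathered}
\sum_aY(a,p;a,q)=\delta_{pq},\qquad\sum_pY(a,p;b,p)=\delta_{ab},\\
\tr\big((J\otimes I+I\otimes J)Y\big)=2n,\qquad Y-\tfrac1{n^2}J\succeq0.
\end{gathered}
\end{equation}

\begin{cor}\label{cor:others}
On the simplicial instance with $g$ groups of size $m$, both SDP \eqref{eq:PR} and Anstreicher's SDP have value at most $\pi^2g/m$. Their integrality gaps are therefore unbounded.
\end{cor}

\begin{proof}
For SDP \eqref{eq:PR}, apply Propositions \ref{prop:feas} and \ref{prop:step}. For Anstreicher's SDP, let $\bar Y$ be the average of $Y$ over the $n$ cyclic shifts of the positions. Then $\bar Y\in\F_n$ has the same objective value as $Y$, and (C1) and (C2) give the three equations in \eqref{eq:Ans}. By (C1), every diagonal entry of $\bar Y$ is $1/n$. By \eqref{eq:parseval}, each row of $Y$, and hence of $\bar Y$, sums to $n$ times its diagonal entry. So $\bar Y$ fixes the all-ones vector. Since $\bar Y\succeq0$ and $J/n^2$ is the orthogonal projection onto the span of that vector, $\bar Y-J/n^2\succeq0$. Finally, $\TSPOPT=g$ is at least $m/\pi^2$ times either value.
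\end{proof}

On every TSP instance, the SDPs of Zhao et al.\ \cite{ZKRW98} and de Klerk et al.\ \cite{KPS08} have the same optimal value as SDP \eqref{eq:PR}, and that of Cvetkovi\'c et al.\ \cite{CCK99} has no larger value; see \cite{PR09,KPS08}. Corollary \ref{cor:others} thus shows that these three SDPs also have unbounded integrality gaps.

\section{Conclusions}\label{sec:conc}

We have derived the theorem of Gutekunst and Williamson from one root of a permutation matrix. Although the proof does not need it, the relation between the two solutions explains the saving. The matrix $U$ is circulant, so for every $u$,
\[
\big|(U^j)_{uu}\big|^2=\bigg|\frac1g\sum_{k=0}^{g-1}e^{2\pi\ii jk/n}\bigg|^2.
\]
This is a Fej\'er kernel, and up to scaling it is the cosine sum that defines the coefficients $a_j$ in Section 4 of \cite{GW22}. In fact, their solution is the average of \eqref{eq:Y} over all permutations of the cities that map groups to groups. Averaging hides the orthonormal bases, and their proof establishes feasibility from the entries instead.

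Our $Y$ is a Gram matrix of positive semidefinite matrices, so it belongs to the completely positive semidefinite cone of Laurent and Piovesan \cite{LP15}. The gaps of SDPs \eqref{eq:PR} and \eqref{eq:KS} therefore remain unbounded when (C4) is strengthened to membership in that cone. Moreover, Proposition \ref{prop:feas} depends only on Claim \ref{cm:bases} and not on the objective function. This suggests the following question.

\begin{ques}
For which other special cases of the quadratic assignment problem do slowly rotating bases give large integrality gaps?
\end{ques}

\end{document}
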